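\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand\pn[1]{{\bf P}^{#1}}
\newcommand\cO{{\cal O}}
\newcommand\cE{{\cal E}}
\newcommand\proof{\noindent{\em Proof.}\ }
\newcommand\qed{\hspace*{\fill}Q.E.D.\par\medskip}
\newcommand\case[1]{\par\smallskip\noindent\underline{#1}\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{The complete list of surfaces in $\pn6$ with no trisecant lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smooth surfaces in $\pn6$ with no trisecant lines are classified, proving a conjecture of Di Rocco and Ranestad. As an application, a smooth variety of dimension at least three and codimension at most four has no trisecant lines if and only if its ideal is generated by quadrics. In $\pn7$ there are smooth surfaces of arbitrarily large degree with no trisecant lines.
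\end{abstract}

\section*{Introduction}
A {\em trisecant} of a projective variety is a line, not contained in it, which meets it in a scheme of length at least $3$. Surfaces with fewer trisecants than expected were classified by Aure \cite{Au} in $\pn4$ and by Bauer \cite{Ba} in $\pn5$.

In $\pn6$, Di Rocco and Ranestad \cite{DR} constructed a list of smooth surfaces with no trisecants and conjectured that it is complete. Their classification, based on two formulas of Le Barz \cite{LB}, leaves out the surfaces that are not inner projections from $\pn7$ and whose $(-1)$-lines are disjoint, each meeting a line of selfintersection $\le-2$. We know of no later work on this case.

Here the conjecture is proved. There are two main points. First, a connectedness argument shows that the trisecant scheme is reduced along every line $L$ of the surface with $L^2<0$, and that $L^2\ge-3$. Second, we use the class of the trisecant curve on the surface, and not only its degree. Together they express the sum of the $(-1)$-lines as a combination of the hyperplane and canonical classes. The proof covers all cases, without appeal to the classification in \cite{DR} or to a computer search. From \cite{DR} we take the idea of combining trisecant formulas with Castelnuovo theory and adjunction, and the treatment of scrolls by projection from a ruling.

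The paper is divided in this way:
\begin{itemize}
\item Section \ref{p7} constructs surfaces of unbounded degree in $\pn7$ with no trisecants. So $\pn6$ is the largest space for which a finite list exists.
\item Sections \ref{lines} and \ref{formulas} deal with the lines on the surface and the trisecant formulas.
\item Sections \ref{without} and \ref{with} contain the classification.
\item Section \ref{quadrics} shows that the ideal is generated by quadrics outside the three families marked $*$ below, and that in higher dimension there is no exception.
\end{itemize}

\noindent{\sc Main theorem.} {\it Every smooth surface $S\subset\pn6$ with no trisecant lines is linearly normal and appears in the following table.}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
surface&degree&embedding&section\\ \hline\hline
$\pn2$&1, 4&$\cO(1)$, $\cO(2)$&\ref{adj}\\ \hline
rational scroll&2, 3, 4, 5&normal&\ref{scrolls}\\ \hline
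elliptic scroll&7&minimal section with $C_0^2=1$&\ref{scrolls}\\ \hline
Del Pezzo&4, 5, 6&anticanonical&\ref{dp}\\ \hline
rational conic bundle&6, 7, 8&sectional genus 2, 2, 3&\ref{conic}\\ \hline
$Bl_7(\pn2)$&8&$6l-2\sum E_i$&\ref{prop}\\ \hline
$Bl_8(\pn2)$&8&$4l-\sum E_i$&\ref{disjoint}\\ \hline
$K3$&8&complete intersection $(1,2,2,2)$&\ref{prop}\\ \hline
$Bl_9(\pn1\times\pn1)$&9&$(3,3)-\sum E_i$&\ref{disjoint}\\ \hline
$Bl_{11}(\pn2)$&10&$6l-2\sum_1^5E_i-\sum_6^{11}E_i$&\ref{disjoint}\\ \hline
$K3$&10&nontrigonal of genus 6&\ref{prop}\\ \hline
$Bl_1(K3)$&11&$\overline H-E$, $\overline H$ nontetragonal of genus 7&\ref{disjoint}\\ \hline
$*$ $Bl_{11}(\pn2)$&12&$9l-3\sum_1^5E_i-2\sum_6^{11}E_i$&\ref{twelve}\\ \hline
$*$ $Bl_1(K3)$&12&$\overline H-2E$, $\overline H$ of genus 9&\ref{twelve}\\ \hline
minimal elliptic, $p_g=2$&12&$(2,2)$ in a cubic fourfold scroll&\ref{twelve}\\ \hline
$*$ abelian&14&$(1,7)$-polarization&\ref{prop}\\ \hline
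general type&16&complete intersection $(2,2,2,2)$&\ref{prop}\\ \hline
\end{tabular}
\end{center}
This is the list of \cite{DR}. Examples with no trisecants in every row are given in \cite[Sections 1, 2]{DR}; for the abelian surfaces see \cite{BSz}.

\section*{Notation}
Varieties are complex, projective and irreducible, and $\equiv$ is numerical equivalence. Blown up points may be infinitely near. For a smooth surface $S$ with hyperplane class $H$ and canonical class $K$ we put
\[n=H^2,\quad e=H\cdot K,\quad k=K^2,\quad \sigma=k-c_2(S),\quad \chi=\chi(\cO_S),\]
\[a=\tfrac12(n^2-18n+56-5e-\sigma).\]
Noether's formula becomes
\begin{equation}\label{chi}
12\chi=2a+2k+5e-n^2+18n-56.
\end{equation}
A general hyperplane section is denoted by $C$ and its genus by $g$, so $2g-2=n+e$. A $(-1)$-line is a line $L\subset S$ with $L^2=-1$. We write ACM for arithmetically Cohen--Macaulay. Homogeneous ideals are taken in the linear span.

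From section \ref{lines} on, $S\subset\pn6$ is a smooth, possibly degenerate, surface with no trisecants, and $V=H^0(\pn6,\cO(1))$.

\section{Construction of surfaces in $\pn7$}\label{p7}
\begin{proposition}\label{unbounded}
For every large $m$ there is a smooth surface of degree $16m$ in $\pn7$ with no trisecants.
\end{proposition}
\proof Let $Y\subset\pn7$ be the intersection of four general quadrics. Lines in $\pn7$ depend on $12$ parameters and impose $3$ conditions on each quadric. Pairs of distinct meeting lines depend on $19$ parameters and impose $5$ conditions on each quadric. So the smooth threefold $Y$ contains finitely many lines, and they are disjoint. Let $\Gamma$ be their union.

For large $m$ the sheaf ${\cal I}_{\Gamma/Y}(m)$ is globally generated. The zero scheme $S_m$ of a general section is connected, and smooth outside $\Gamma$ by Bertini's theorem. It is smooth along $\Gamma$ too, since a general section of the globally generated rank two bundle $N^\vee_{\Gamma/Y}(m)$ on a curve has no zeros. A line meeting $S_m$ in length $\ge3$ lies on the four quadrics, hence in $\Gamma\subset S_m$.\qed

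\section{Lines on the surface}\label{lines}
\subsection{Lines with negative selfintersection}
The Hilbert scheme $S^{[3]}$ is smooth and irreducible of dimension $6$. For a line bundle $G$ on $S$, let $G^{[3]}$ be the rank three bundle with fiber $H^0(G|_Z)$ at $Z$. The {\em trisecant scheme} $T\subset S^{[3]}$ is the scheme where $V\otimes\cO\to H^{[3]}$ has rank $\le2$. Since $S$ has no trisecants, $T$ is supported on the union of the spaces $L^{[3]}\cong\pn3$, for $L$ a line on $S$.

We shall use the connectedness theorem in this form \cite[Theorem 3.3.3]{La}: if $X$ is a projective variety, $\psi:X\to\pn M$ is a morphism and $\Pi$ is a linear space of codimension $<\dim\psi(X)$, then $\psi^{-1}(\Pi)$ is connected.

\begin{proposition}\label{key}
Let $L\subset S$ be a line with $L^2=-b<0$, and let $V_L\subset V$ be the space of forms vanishing on $L$. Then $T=L^{[3]}$ as schemes near $L^{[3]}$, and the map
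\[V_L\to H^0(\cO_L(H-L))=H^0(\cO_{\pn1}(b+1))\]
is surjective. In particular $b\le3$.
\end{proposition}
\proof {\em Local equations.} The line $L$ is isolated among the lines of $S$, so $L^{[3]}$ is the support of a connected component of $T$. Let $x_0,x_1\in V$ restrict to a basis of $H^0(\cO_L(1))$, and let $y_1,\dots,y_5$ be a basis of $V_L$. A section $y$ of $\cO_S(H-L)\subset\cO_S(H)$ defined near $L$ gives a section
\[w(y)=x_0\wedge x_1\wedge y\]
of $\det H^{[3]}$ near $L^{[3]}$. There $T$ is defined by $w(y_1)=\dots=w(y_5)=0$.

The subvariety $L^{[3]}$ is the zero scheme of the natural section of $\cO_S(L)^{[3]}$, so its normal space at $Z$ is $H^0(\cO_Z(L))$. The derivative of $w(y)$ in the normal direction $v$ is $x_0\wedge x_1\wedge v\bar y$, where $\bar y\in H^0(\cO_Z(H-L))$ is the restriction of $y$.

This pairing of $v$ and $\bar y$ is perfect. Otherwise $\langle x_0,x_1\rangle$ would contain a nonzero $\cO_Z$-submodule of $H^0(\cO_Z(H))$, hence one of length $1$. Its generator would be a nonzero linear form on $L$ vanishing on a scheme of length $2$. Therefore:
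\begin{quote}
$(\dagger)$ the sections $w(y)$, for $y$ in a vector space $U$, generate the ideal of $L^{[3]}$ at $Z$ if and only if $U\to H^0(\cO_Z(H-L))$ is surjective.
\end{quote}

{\em More equations.} Let $A=j(bH+L)$ with $j\gg0$, so that $A\cdot L=0$. If $H^1(G-L)=0$ and $G\cdot L\ge0$, then $H^1(G)=0$. Starting from $jbH$ and $(jb+1)H$ we obtain
\[H^1(A-L)=H^1(H+A-2L)=0.\]
So $A$ has a section with no zero on $L$, and $H^0(H+A-L)$ maps onto $H^0(\cO_L(H+A-L))$. Dividing by that section, we extend $y_1,\dots,y_5$ to sections $y_1,\dots,y_m$ of $H-L$ near $L$ whose restrictions span $H^0(\cO_{\pn1}(b+1))$.

Since $b+1\ge2$, by $(\dagger)$ there is a Zariski neighborhood $\Omega$ of $L^{[3]}$ on which $w(y_1),\dots,w(y_m)$ generate the ideal of $L^{[3]}$. We choose it so that $T\cap\Omega=L^{[3]}$ as sets. Let $\widetilde\Omega$ be its blow up along $L^{[3]}$, with exceptional divisor $F$. Dividing $w(y_i)$ by the equation of $F$ gives sections $w_i$ that define a morphism $\widetilde\Omega\to\pn{m-1}$. The set
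\[R=\{w_1=\dots=w_5=0\}\subset\widetilde\Omega\]
is closed in $F$, hence projective. Its points are the normal directions in which the derivatives of $w(y_1),\dots,w(y_5)$ all vanish. We claim that $R$ is empty.

{\em Connectedness.} Schemes of length $3$ impose independent conditions on quadrics. So $Z\mapsto H^0({\cal I}_{Z/\pn6}(2))$ is a morphism $\varphi$ from $S^{[3]}$ to a Grassmannian. It is generically finite, because three noncollinear points are cut out by quadrics, and it contracts $L^{[3]}$ to a point. Choose Pl\"ucker coordinates $z_j$ with $z_0\ne0$ at that point.

Let $X$ be the closure of the graph of $\widetilde\Omega\to\pn{m-1}$ in $Bl_{L^{[3]}}(S^{[3]})\times\pn{m-1}$. It contains $\widetilde\Omega$ as an open set. The products $w_iz_j$ define a morphism $\psi:X\to\pn M$ with $6$-dimensional image. Let $\Pi$ be the linear space $w_1z_0=\dots=w_5z_0=0$. It has codimension $5$, so $\psi^{-1}(\Pi)$ is connected.

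The intersection of $\psi^{-1}(\Pi)$ with the open set $\widetilde\Omega\cap\{z_0\ne0\}$ is $R$. Thus $R$ is open and closed in $\psi^{-1}(\Pi)$. But $\psi^{-1}(\Pi)$ also contains the nonempty divisor $z_0=0$, which is disjoint from $F$. So $R=\emptyset$, and $T=L^{[3]}$ near $L^{[3]}$.

{\em Surjectivity.} Let $U$ be the image of $V_L$ in $H^0(\cO_{\pn1}(b+1))$. By $(\dagger)$ it maps onto the sections over every divisor of degree $3$. So the linear subspace of $\pn{b+1}$ defined by $U$ misses the variety of $3$-secant planes of the rational normal curve. That variety has dimension $\min(5,b+1)$. Hence $5\ge\dim U>\min(5,b+1)$, which forces $\dim U=b+2$.\qed

\subsection{Scrolls}\label{scrolls}
A line with $L^2\ge0$ moves, and then $S$ is a plane or a scroll; we count the quadric as a scroll. The next result is in \cite{DR}. We include a proof for completeness.

\begin{proposition}\label{scroll}
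If $S$ is a scroll, it is a rational normal scroll, or a linearly normal elliptic scroll of degree $7$ whose minimal sections have selfintersection $1$.
\end{proposition}
\proof Suppose that some line is not a ruling. Then $S={\bf P}(\cO(1)\oplus\cO(b+1))$ over $\pn1$, and that line has selfintersection $-b\le0$. If $b=0$, then $S$ is a quadric. If $b>0$, then $S$ is linearly normal by Proposition \ref{key}.

Otherwise let $L$ be a ruling. The system $V_L\subset H^0(H-L)$ is base point free, and it embeds $L$ since $(H-L)\cdot L=1$. Suppose that it fails to separate a scheme $Z$ of length $2$. Then $Z$ spans a line $L'\ne L$, and $Z$ lies in the scheme residual to $L$ in $P\cap S$, for some plane $P\supset L$. So $L'$ meets $L$, and meets $S$ in length $\ge3$. This is impossible.

Thus $V_L$ embeds $S$ in $\pn4$ as a scroll of degree $n-2$. The smooth scrolls in $\pn4$ are the quadric, the rational cubic and the elliptic quintic \cite{Lan}. So $S$ is rational normal, or elliptic of degree $7$ and spans $\pn6$. In the last case a minimal section $C_0$ has degree $(7+C_0^2)/2$, with $C_0^2\le1$. It is not a plane cubic, so $C_0^2=1$, and then $h^0(H)=7$.\qed

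\section{The trisecant formulas}\label{formulas}
In sections \ref{formulas} to \ref{with}, $S$ is neither a plane nor a scroll. It has finitely many lines, all of negative selfintersection. Let $r$ be the number of $(-1)$-lines and $\Lambda$ their sum.

\begin{proposition}\label{form}
We have
\begin{gather}
\Lambda\equiv aH+(12-n)K,\label{A}\\
8k=(n-8)(n-10)(n-14)+(3n-32)e-(6n-40)a.\label{B}
\end{gather}
If $S$ lies in a $\pn5$, then $a=24-3n$. If $S$ lies in a $\pn4$, then $n=k=4$.
\end{proposition}
Equation (\ref B) is the equation $D_3=0$ of \cite{DR}, due to Le Barz \cite{LB}, who also computed the weights of lines in the trisecant formulas. We prove the proposition by computing one class in two ways, with the iteration method of \cite{Kl}.

\subsection{The trisecant class}
Let $B$ be the blow up of $S\times S$ along the diagonal, with projections $p,p'$ and exceptional divisor $E$. Let $Y$ be the blow up of $B\times_SB$ (formed with $p$) along the diagonal, with projections $q,q'$ to $B$ and exceptional divisor $E'$. A point of $Y$ consists of $x_1\in S$, $x_2\in Bl_{x_1}S$ and $x_3\in Bl_{x_2}Bl_{x_1}S$. Omitting pullbacks by $q$, put
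\[H_1=p^*H,\qquad D=p'^*H-E,\qquad D'=q'^*D-E'.\]
There is a natural morphism $\mu:Y\to S^{[3]}$, and $\mu^*H^{[3]}$ is filtered with quotients $H_1,D,D'$. The analogous filtration exists for any line bundle on $S$.

Let $M\subset V\otimes\cO_B$ be the rank five bundle of forms vanishing on the line $x_1x_2$. Then $\mu^{-1}(T)$ is the zero scheme of a section of $M^\vee(D')$. Since $c(M^\vee)=(1-H_1)^{-1}(1-D)^{-1}$,
\[\tau:=c_5(M^\vee(D'))=h_5(H_1,D,D'),\]
where $h_m$ is the sum of all monomials of degree $m$.

To push $\tau$ down to $S$ we need the classes $s_i$ defined by $\sum s_i=c(T_{B/S})^{-1}$. In formulas on $B$ we write $H,K,c_2$ for pullbacks by $p'$. In the Grothendieck group $\Omega_{B/S}=p'^*\Omega_S(E)+\cO(-E)-\cO$, so $c(T_{B/S})=1-(K+E)+(c_2-E^2)$. This gives
\begin{align*}
s_1&=K+E,& s_3&=(3K^2-2c_2)E+5KE^2+3E^3,\\
s_2&=K^2-c_2+2KE+2E^2,& s_4&=(9K^2-5c_2)E^2+10KE^3+5E^4.
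\end{align*}
For a class $\alpha$ on $S$ we have $p_*(\alpha E)=0$, $p_*(\alpha E^2)=-\alpha$ and $p_*(\alpha E^3)=\alpha K$, and $E^4=-\sigma$. So the classes $p_*(D^{m-2-i}s_i)$ are as follows.
\begin{center}\small
\begin{tabular}{|c||c|c|c|c|c|}\hline
&$i=0$&$i=1$&$i=2$&$i=3$&$i=4$\\ \hline\hline
$m=4$&$n-1$&$e+1$&$\sigma-2$&&\\ \hline
$m=5$&$-3H-K$&$2H$&$-2H$&$-2K$&\\ \hline
$m=6$&$-6n-4e-\sigma$&$3n-k+\sigma$&$-2n+2k-3\sigma$&$-2e-4k+5\sigma$&$6k-10\sigma$\\ \hline
\end{tabular}
\end{center}
The diagonal of $B\times_SB$ has normal bundle $T_{B/S}$. Therefore
\[q_*(D'^j)=p^*p_*(D^j)-\sum_{i\ge0}\binom j{i+2}D^{j-2-i}s_i,\]
and summing over $j$,
\[u_m:=(pq)_*h_m(D,D')=\sum_{i+j=m}p_*(D^i)\,p_*(D^j)-\sum_{i\ge0}\binom{m+1}{i+3}p_*(D^{m-2-i}s_i).\]
We have $u_m=0$ for $m<4$, and the table gives
\begin{align*}
u_4&=n^2-12n+8-5e-\sigma=2a+6n-48,\\
u_5&=(48-6n)H+(24-2n)K,\\
u_6&=-12n^2-8ne-2n\sigma+168n+168e+16k+40\sigma.
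\end{align*}
Since $\dim B=4$, we have $D'\tau=h_6(H_1,D,D')$. Hence
\begin{align}
(pq)_*\tau&=u_5+u_4H=2aH+2(12-n)K,\label{t1}\\
D'\tau&=u_6+H\cdot u_5+nu_4\nonumber\\
&=n^3-30n^2+224n-3n(5e+\sigma)+192e+16k+40\sigma.\label{t2}
\end{align}
The last expression agrees with the known formula for trisecants in $\pn7$ \cite{LB,Le}.

\subsection{The contribution of the lines}
Let $L$ be a line with $L^2=-b$. The scheme $\mu^{-1}(L^{[3]})$ is the zero scheme of a section of $\mu^*\cO_S(L)^{[3]}$. By the filtration, it is defined by asking that $x_1$ lie on $L$ and that $x_2,x_3$ lie on the successive strict transforms of $L$. So it is isomorphic to $L\times L\times L$. By Proposition \ref{key} it is a connected component of the scheme $\mu^{-1}(T)$.

Let $h$ be the class of type $(1,1,1)$ on it, the pullback of the hyperplane class of $L^{[3]}$. On this component $M$ is trivial and $D'=-h$. The normal bundle is the pullback of $\cO_L(-b)^{[3]}$. The universal divisor in $L^{[3]}\times L$ has type $(1,3)$, which gives an exact sequence
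\[0\to\cO_L(-b)^{[3]}\to\cO_{\pn3}(-1)^{b+2}\to\cO_{\pn3}^{b-1}\to0.\]
By the excess intersection formula \cite[Proposition 9.1.1]{Fu}, the contribution of $L$ to $\tau$ is the term of degree $2$ in
\[(1-h)^5/(1-h)^{b+2}=(1-h)^{3-b}.\]
As $1\le b\le3$, it is $h^2$ for a $(-1)$-line and $0$ for every other line.

\medskip\noindent{\em Proof of Proposition \ref{form}.} We have $(pq)_*h^2=2L$ and $D'h^2=-6$. So (\ref{t1}) gives (\ref A), and the number (\ref{t2}) equals $-6r$. Substituting $r=\Lambda\cdot H=an+(12-n)e$ and $\sigma=n^2-18n+56-5e-2a$ gives (\ref B).

Let $x\in S$ lie on no line of $S$. Then the section of $M^\vee(D')$ has no zero on the fourfold $(pq)^{-1}(x)$. If a linear form vanishes on $S$, the section lies in the rank four bundle $(M/\cO)^\vee(D')$, whose top Chern class has degree $u_4$ on that fourfold. So $u_4=0$.

If $S\subset\pn4$, projection from $x$ embeds $Bl_xS$ in $\pn3$. The image contains a $(-1)$-line, so it is a cubic surface, and $n=k=4$.\qed

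\subsection{Adjunction}\label{adj}
We recall the results of Sommese and Van de Ven \cite{SV}. Consider a smooth embedded surface other than a plane, a scroll or $(\pn2,\cO(2))$. Then $K+H$ is globally generated, and one of the following holds.
\begin{itemize}
\item[(I)] $K=-H$.
\item[(II)] The surface is a conic bundle, and $K+H$ is numerically a positive multiple of a fiber.
\item[(III)] $(K+H)^2>0$. The $(-1)$-lines are disjoint, and if $\pi:S\to S'$ contracts them, then $K+H=\pi^*A$ with $A$ ample. Moreover $A$ is very ample apart from four cases, all with $K^2\ge0$.
\end{itemize}
The surface $(\pn2,\cO(2))$ is in the table, and from now on we leave it aside.

\section{List of surfaces of type (III) with no $(-1)$-lines}\label{without}
In this section $S$ is of type (III) and $r=0$. By (\ref A), $aH\equiv(n-12)K$. So either $K$ is numerically proportional to $H$ and $n\neq12$, or $n=12$ and $a=0$.

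Besides Castelnuovo's bound we use a theorem of Harris \cite[Theorem 3.15]{Ha}: a nondegenerate integral curve in $\pn5$ of degree $n\ge11$ and genus $g>\frac{n^2}{10}-\frac n2+1$ lies on a surface of degree $4$.

\subsection{Curves on surfaces of small degree}
\begin{lemma}\label{curve}
Let $C\subset\pn5$ be a smooth nondegenerate curve of degree $n\ge12$ and genus $g$ with no trisecants. Assume that $C$ lies on a surface $\Sigma$ of degree $s\le6$ other than a Veronese surface. Then $C$ has gonality at most $4$. If $s\le5$, then $g\le n-5$.
\end{lemma}
\proof A general hyperplane section of $\Sigma$ has arithmetic genus at most $s-4\le2$. Let $\gamma\le s-4$ be its geometric genus. It has at most two singular points, so $C$ is not in the singular locus of $\Sigma$. Hence $C$ lifts isomorphically to the minimal resolution $\widetilde\Sigma$ of the normalization. In this proof $H$ and $K$ are classes on $\widetilde\Sigma$. Every $(-1)$-curve has positive degree. Moreover $C\cdot G\le2$ for every effective divisor $G$ which maps, as a scheme, into a line.

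Suppose that $K+H$ is not nef. An extremal ray on which it is negative is not spanned by a $(-1)$-curve, and $\Sigma$ is not a Veronese surface. So $\widetilde\Sigma={\bf P}(\cE)$ over a curve of genus $\gamma$, with $H$ tautological. For a fiber $f$ we have $C\cdot f\le2$, so the gonality is at most $4$.

If $\gamma=0$, then $C$ has gonality at most $2$. The very ample bundle $\cO_C(1)$ is then nonspecial, so $g\le n-5$. If $\gamma=1$ and $s=5$, then $h^0(\cE)\ge6>\deg\cE$. By duality the globally generated bundle $\cE$ has a trivial quotient, so a section $C_0\equiv H-5f$ is contracted to a point. Then $C\cdot C_0\le1$, and $n=C\cdot C_0+5C\cdot f\le11$, a contradiction.

Suppose now that $K+H$ is nef. Then $(K+H)\cdot H=2\gamma-2\in\{0,2\}$ and $s\ge5$, so $(K+H)^2=0$ by the Hodge index theorem. If $\gamma=1$, then $\widetilde\Sigma$ is a weak Del Pezzo surface with $H=-K$. If $\gamma=2$, then $s=6$, $K\cdot H=-4$ and $K^2=2$, so $\widetilde\Sigma$ is rational. In this case the nef class $K+H$ has square $0$ and canonical degree $-2$, so it is the fiber of a fibration in rational curves.

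In both cases, let $G$ be effective with $G^2=K\cdot G=-1$ and $H\cdot G=1$. Then $\chi(\cO_G)=1$ and $h^1(\cO_G)=h^0(K+G)=0$. As $\cO_G(H)$ is globally generated, $h^1(\cO_G(H))=0$ and $h^0(\cO_G(H))=2$. So $G$ maps into a line, and $C\cdot G\le2$.

Take a fibration in rational curves, namely $|K+H|$ if $\gamma=2$. Since $K^2<8$, some fiber $f$ contains a $(-1)$-curve $G$. Both $G$ and $f-G$ are divisors as above, so $C\cdot f\le4$ and the gonality is at most $4$. Finally, if $s=5$, then $\widetilde\Sigma=Bl_4(\pn2)$, and the ten effective classes $E_i$, $l-E_i-E_j$ have sum $2H$. This gives $2n\le20$, a contradiction.\qed

\subsection{The cases with $n\ne12$}\label{prop}
Here $K\equiv\lambda H$ with $\lambda$ rational, and $\lambda>-1$ because $K+H$ is nef and big. We have $e=\lambda n$, $k=\lambda^2n$ and $a=\lambda(n-12)$, so (\ref B) reads
\[\Phi(\lambda):=8n\lambda^2+(3n^2-80n+480)\lambda-(n-8)(n-10)(n-14)=0.\]
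Suppose $n\ge28$. Then $a>24-3n$, so $S$ spans $\pn6$. Both
\[\Phi(-1)=-n^3+29n^2-244n+640,\qquad \Phi\Big(\frac{n-10}5\Big)=-\frac2{25}(n-10)(n^2-35n+200)\]
are negative. By convexity $\lambda>(n-10)/5$, that is, $g>\frac{n^2}{10}-\frac n2+1$. In particular $g>n-5$. By Harris' theorem and Lemma \ref{curve}, $C$ lies on a Veronese surface. Then $C$ is a plane curve of degree $n/2$, and $\lambda=(n-10)/4$. But
\[\Phi\Big(\frac{n-10}4\Big)=\frac14(n-4)(n-8)(n-10)\ne0.\]
So $n\le27$. Also $n\ge4$, since no surface of smaller degree is of type (III). The discriminant
\[\Delta=41n^4-1504n^3+19904n^2-112640n+230400\]
of $\Phi$ must be a square. It is negative for $n=6,7,11,13$, and its other values are:
\begin{center}
\begin{tabular}{|c|c||c|c||c|c||c|c|}\hline
$n$&$\Delta$&$n$&$\Delta$&$n$&$\Delta$&$n$&$\Delta$\\ \hline\hline
4&$112^2$&14&$52^2$&19&302809&24&1803264\\ \hline
5&2425&15&18825&20&467200&25&2370025\\ \hline
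8&$32^2$&16&$224^2$&21&687801&26&3058576\\ \hline
9&1449&17&102985&22&975760&27&3884985\\ \hline
10&$20^2$&18&184464&23&1343209&&\\ \hline
\end{tabular}
\end{center}
The only squares are the five written as such. The roots $\lambda>-1$ for which $e=\lambda n$ is an integer give
\[(n,\lambda)=(8,-\tfrac12),\ (16,-\tfrac34),\ (8,0),\ (10,0),\ (14,0),\ (16,1),\]
and (\ref{chi}) gives $\chi=1,-6,2,2,0,8$ respectively.

\case{Case $\lambda<0$.} The class $-K$ is ample, so $\chi=1$. Thus $S$ is a Del Pezzo surface with $K^2=2$ and $H=-2K$.

\case{Case $\lambda=0$, $n=8,10$.} Here $S$ is a $K3$ surface. By Saint-Donat \cite[Theorems 6.1, 7.2]{SD}, a linearly normal smooth $K3$ surface of degree $\ge8$ is ACM, and its ideal is generated by quadrics unless it contains a plane cubic. Our surface is linearly normal by Proposition \ref{form}, and it has no plane cubic. So it is a complete intersection of three quadrics in $\pn5$, or nontrigonal of genus $6$.

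\case{Case $\lambda=0$, $n=14$.} Here $S$ is abelian or bielliptic. On a bielliptic surface the numerical classes have a basis $\alpha,\beta$ with $\alpha^2=\beta^2=0$ and $\alpha\cdot\beta=1$, such that $\alpha$ and $m\beta$, for some $m\le3$, are classes of elliptic curves \cite{Se}. From $H^2=14$ we would get $H\cdot\alpha=1$ or $H\cdot\beta=1$, hence an elliptic curve of degree $\le3$. This is impossible, so $S$ is abelian with a $(1,7)$-polarization.

\case{Case $\lambda=1$, $n=16$.} The surface spans $\pn6$, and $g=17$. Castelnuovo's bound for degree $16$ in $\pn6$ is $15$, so $h^0(H)=7$. Since $\chi(H)=8$, we get $h^0(K-H)>0$, and so $K=H$. Thus $K_C=\cO_C(2)$. Four or fewer points, no three collinear, impose independent conditions on quadrics. By Riemann--Roch, $C$ has gonality at least $5$.

As $h^0(2H)=24$, there are four independent quadrics through $S$. Let $X$ be a component of their intersection containing $S$, and suppose that its codimension $j$ is at most $3$. A general $\pn j$ cuts $X$ in points in linearly general position which lie on four independent quadrics. These points impose at least $\min(\deg X,2j+1)\ge j+1$ conditions on quadrics. So $j=3$ and $\deg X\le6$. By Lemma \ref{curve}, $C$ lies on a Veronese surface, and then $g=21$, a contradiction.

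So $S$ is a component of the intersection. The degrees of all components add up to at most $16$ \cite[Example 12.3.1]{Fu}. Hence $S$ is the complete intersection of the four quadrics.

\subsection{The cases with $n=12$}\label{twelve}
Now $a=0$, so $S$ spans $\pn6$. Equations (\ref B) and (\ref{chi}) give
\[e=2k+4,\qquad\chi=k+3,\qquad g=k+9.\]
We have $(K+H)^2=5k+20>0$, and Castelnuovo's bound is $g\le10$. So $-3\le k\le1$.

\case{Case $k=-3,-2$.} By \ref{adj}, $K+H$ is very ample. The value of $k$ shows that $S$ is not $\pn2$ or a $\pn1$-bundle, so \ref{adj} applies to this new embedding. Thus $(2K+H)^2=12k+28\ge0$, which excludes $k=-3$.

For $k=-2$ we have $K\cdot H=0$, $K\not\equiv0$ and $\chi=1$, so $S$ is rational. The second adjunction gives $\pi:S\to S'$ and $2K+H=\pi^*A$, with $A$ very ample, $A^2=4$ and $A\cdot K_{S'}=-4$. The divisor $K_{S'}+A$ has degree $0$ and is effective by Riemann--Roch. So $S'$ is a quartic Del Pezzo surface, $\pi$ blows up six points, and
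\[H=-\pi^*K_{S'}-2K=9l-3\sum_1^5E_i-2\sum_6^{11}E_i.\]

\case{Case $k=-1$.} Since $\chi=2$, there is an effective canonical divisor, of degree $e=2$. As $k<0$ it contains a $(-1)$-curve $E$, which is not a line. So $K=E$ is a conic, $S$ is a $K3$ surface blown up in a point, and $H=\overline H-2E$ with $\overline H^2=16$.

\case{Case $k=0$.} Here $p_g\ge2$ and $e=4$. A curve moving on $S$ is neither rational nor a plane cubic, so it has degree $\ge4$. Hence the general canonical curve is irreducible. Since $K^2=0$, the system $|K|$ is a base point free pencil $f:S\to\pn1$ of elliptic quartics. So $S$ is minimal with $p_g=2$.

Elliptic quartics in $\pn3$ are projectively normal. So for $j=1,2$ the bundle $f_*\cO(jH)$ on $\pn1$ is generically generated by its sections, hence globally generated. Also $R^1f_*\cO(jH)=0$ by relative Kodaira vanishing. Therefore $h^0(H)=\chi(H)=7$ and $h^0(2H)=\chi(2H)=23$. It follows that $f_*\cO(H)$ has rank $4$ and degree $3$. So $S$ lies on a cubic fourfold scroll $W$, possibly a cone, and on at least five independent quadrics.

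The surface lies on no threefold of degree $\le5$. Indeed Lemma \ref{curve} would give $g\le7$, or $g=10$ in the Veronese case, whereas $g=9$. The scroll $W$ is ACM, with ideal generated by three quadrics. A fourth quadric $Q_1$ through $S$ cuts it in a Cohen--Macaulay threefold of degree $6$, which must therefore be integral. This threefold lies on only four independent quadrics. A fifth quadric $Q_2$ through $S$ cuts it in a Cohen--Macaulay surface of degree $12$. So $S=W\cap Q_1\cap Q_2$.

\case{Case $k=1$.} Here $e=6$, $p_g\ge3$ and $S$ is of general type. Let $K_0$ be the pullback of the canonical class of the minimal model. Noether's inequality gives $K_0^2\ge2$, so $S$ is not minimal. Having no $(-1)$-lines, it satisfies $e\ge H\cdot K_0+2\ge\sqrt{24}+2>6$. This case does not occur.

\section{List of the remaining surfaces}\label{with}
\subsection{Del Pezzo surfaces}\label{dp}
In type (I), $e=-n$, $k=n$ and $2a=n^2-15n+68$. Equation (\ref B) becomes
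\[(n-4)(n-5)(n-6)=0.\]

\subsection{Conic bundles}\label{conic}
In type (II), $n\ge4$, $k=-n-2e$ and $n+e>0$. A $(-1)$-line has $(K+H)\cdot L=0$, so it lies in a fiber. Intersecting (\ref A) with a fiber gives $a=12-n$. Thus $\Lambda\equiv(12-n)(K+H)$ and $n\le12$. Now (\ref B) reads
\[(16-3n)e=n^3-26n^2+228n-640.\]
For $n=4,\dots,12$ the right side is $-80,-25,8,25,32,35,40,53,80$. The solutions with $e$ an integer and $n+e>0$ are
\[(n,e)=(6,-4),\ (7,-5),\ (8,-4),\ (12,-4).\]
In the last one $\Lambda=0$, so $S$ is a $\pn1$-bundle and $8$ divides $k$. But $k=-4$, so it does not occur. In the other three $\chi=1$ by (\ref{chi}), so $S$ is a rational conic bundle.

\subsection{Surfaces with disjoint $(-1)$-lines}\label{disjoint}
Let $S$ be of type (III) with $r>0$. This includes the case left open in \cite{DR}. Intersecting (\ref A) with a $(-1)$-line gives $a=11-n$. Put $t=12-n$ and $d=A^2$, with $\pi:S\to S'$ and $A$ as in \ref{adj}. Then (\ref A) and $K=\pi^*K_{S'}+\Lambda$ give
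\[H+\Lambda\equiv t\,\pi^*A,\qquad K_{S'}\equiv(1-t)A.\]
The first relation shows $t\ge1$. If $t\ge2$, then $S'$ is a Del Pezzo surface, so $(t-1)^2d\le9$ and $t\le4$. Substituting $n+e=td$ and $n+2e+k=d$ in (\ref B) gives
\[(3t^2-20t+8)\,d=-t^3+7t^2+14t-128.\]
So $t$ determines all the invariants:
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c||c|}\hline
$t$&$d$&$n$&$e$&$k$&$\chi$&$r$&$(S',A)$\\ \hline\hline
4&1&8&$-4$&1&1&8&$(\pn2,\cO(1))$\\ \hline
3&2&9&$-3$&$-1$&1&9&$(\pn1\times\pn1,\cO(1,1))$\\ \hline
2&4&10&$-2$&$-2$&1&6&quartic Del Pezzo surface\\ \hline
1&12&11&1&$-1$&2&1&$K3$ surface of genus 7\\ \hline
\end{tabular}
\end{center}
The last column follows from $K_{S'}\equiv(1-t)A$ and the values of $d$ and $\chi$. In each case $H=t\pi^*A-\Lambda$.

For $t=1$ we have $g=7$ and $\cO_C(1)=K_C(-x)$, where $x=C\cap\Lambda$. If $C$ had a $g^1_4$, possibly with base points, it would have a member $x+Z$. Then $h^0(K_C-x-Z)\ge4$, and $Z$ would span a trisecant. So $C$ has gonality at least $5$.

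\subsection{End of the proof of the main theorem}
All cases have been listed, and it remains to check linear normality. For scrolls this is part of Proposition \ref{scroll}. By Proposition \ref{form}, among the other surfaces only the quartic Del Pezzo surface lies in a $\pn4$. Apart from it, $a=24-3n$ holds only for the Veronese surface, the quintic Del Pezzo surface, the sextic conic bundle and the $K3$ surface of degree $8$. All the others span $\pn6$.

If $e<0$, then $\cO_C(1)$ is nonspecial and $h^0(H)\le n+2-g$, which is the required bound in each case. If $K\equiv0$, Riemann--Roch applies. For $n=11$ we have $h^0(\cO_C(1))=6$. The elliptic surfaces and the case $n=16$ were treated above.

There remain $n=12$ and $k=-2,-1$, where $g=7,8$. Suppose $h^0(H)\ge8$. Castelnuovo's bound gives $g=7$, so $\cO_C(1)=K_C$ and $h^0(H)=8$. By Noether's theorem the canonical curve is ACM, hence so is the embedding of $S$ by $|H|$. Then $h^1(H)=0$ and $h^0(H)\le\chi(H)=7$, a contradiction.\qed

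\section{Varieties defined by quadrics}\label{quadrics}
We say that a variety has property $N_1$ if it is ACM and its ideal is generated by quadrics. If a general curve section of a smooth variety is ACM, then so is the variety, with the same graded Betti numbers. So $N_1$ passes from general linear sections of positive dimension to the variety.

\subsection{Surfaces}
\begin{theorem}\label{surfq}
Let $S\subset\pn6$ be a smooth surface with no trisecants, outside the three families marked $*$. Then the ideal of $S$ is generated by quadrics, and $S$ is ACM unless it is the elliptic scroll.
\end{theorem}
\proof On the elliptic scroll $H\equiv C_0+3f$, with $f$ a ruling. On this ruled surface a class $xC_0+yf$ is normally presented if $x\ge1$, $x+y\ge4$ and $x+2y\ge4$ \cite{GP}, so the ideal is generated by quadrics. The minimal $K3$ surfaces, the elliptic surfaces of degree $12$ and the surfaces of degree $16$ have $N_1$ by section \ref{without}. For the other surfaces $C$ is linearly normal, and we check $N_1$ for $C$.

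A linearly normal curve of degree $\ge2g+2$ has $N_1$. So does one of degree $2g+1$ that is not hyperelliptic and has no trisecant \cite{GL}. This covers all remaining cases with $n\le9$: for $n=9$, the curve $C$ is isomorphic to a smooth curve of type $(3,3)$ on a quadric.

On the rational surface of degree $10$, the curve $C$ is isomorphic to a complete intersection of three quadrics in $\pn4$. It has genus $5$ and Clifford index $2$. By Farkas and Kemeny \cite[Theorem 1.4]{FK}, a line bundle of degree $10$ on such a curve has $N_1$ if it embeds the curve with no trisecants.

For $n=11$, the curve $C$ has genus $7$ and no $g^1_4$. By Schreyer \cite{Sch} its canonical model has property $N_2$, that is, $N_1$ holds and the relations among the quadrics are generated by linear ones. The projection of a smooth curve with $N_2$ from one of its points has $N_1$ \cite{CKK}. This applies to $\cO_C(1)=K_C(-x)$.\qed

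The exceptions are needed: the examples of \cite{DR} in the three marked families are not cut out by quadrics.

\subsection{Higher dimension}
\begin{theorem}\label{high}
Let $X$ be a smooth projective variety of dimension $\ge3$ and codimension $\le4$. Then $X$ has no trisecants if and only if its ideal is generated by quadrics. In that case $X$ is ACM, and either $\deg X\le12$ or $X$ is a complete intersection of four quadrics.
\end{theorem}
\proof An intersection of quadrics has no trisecants. Conversely, if $X$ has none, neither has a general surface section $S\subset\pn6$. By the main theorem and Theorem \ref{surfq}, it suffices to show that $S$ is not the elliptic scroll and is not marked $*$. For this we may assume $\dim X=3$.

If $S$ is the elliptic scroll, then $X$ spans $\pn7$ and $K_X+2H$ is not nef. By \cite[Section 7.2]{BS}, $X$ is a scroll ${\bf P}(\cE)$ over an elliptic curve, with $\cE$ ample of degree $7$. Then $h^0(H)=7$, a contradiction.

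In the marked cases $K_S+H$ is ample and $S$ has no $(-1)$-lines. We use the adjunction theory of threefolds \cite[Sections 7.2, 7.3]{BS}. If $K_X+2H$ is not ample, one of the following holds:
\begin{itemize}
\item $X$ is a linear space, a quadric, a Del Pezzo threefold, or a scroll or quadric fibration over a curve;
\item $X$ is a scroll over a surface, or it contains a plane with normal bundle $\cO(-1)$.
\end{itemize}
In the first case $K_S+H$ is not ample, and in the second $S$ has a $(-1)$-line. So $K_X+2H$ is ample.

Then $K_X+H$ is nef, unless $(X,H)$ is $(\pn3,\cO(3))$ or a quadric with $\cO(2)$, or $2K_X+3H$ is pulled back from a curve. These exceptions give $n=27$, $n=16$ and $(2K_S+H)^2=0$ respectively. In the marked cases $n=12,12,14$ and $(2K_S+H)^2=4,16,14$. So $K_S$ is nef, and $S$ is abelian. By the Lefschetz theorem $K_X=-H$ and $h^1(\cO_X)=2$, which contradicts Kodaira vanishing.\qed

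\section*{Conclusion}
The conjecture of \cite{DR} holds. Together with Proposition \ref{unbounded}, the main theorem shows that smooth surfaces in $\pn N$ with no trisecants have bounded degree exactly when $N\le6$, and that the sharp bound in $\pn6$ is $16$. The construction in $\pn7$ depends on allowing lines on the surface. We do not know whether the degree is bounded for surfaces in $\pn7$ that have neither trisecants nor lines.

\end{document}
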